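\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\la}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

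\title{The lattice of Weyl vectors of Borcherds products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every even hyperbolic lattice, we determine the lattice generated by the Weyl vectors of weakly holomorphic modular forms with integer coefficients. This solves a problem of Borcherds. More precisely, the answer is an extension of the dual lattice by an explicit finite group which depends only on the quadratic form modulo $24$. We also find the minimal denominators of mock modular forms whose shadows are unary theta series. The main construction uses the $3$-division points of the Tate curve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an even lattice $(K,\cdot)$ of signature $(1,n-1)$, where $n\geq 1$. We call such a lattice \emph{hyperbolic}. Put $Q(u)=\frac12u\cdot u$, write $K^\vee$ for the dual lattice, and choose one of the two components $C_K$ of $\{v\in K_\R\mid Q(v)>0\}$. A vector $x\in K_\R$ will also be regarded as the linear form $x(u)=x\cdot u$. Expressions such as $xy$ and $x^2$ always denote products of functions on $K$.

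Let $\cM(K)$ be the group of weakly holomorphic modular forms
\[F=\sum_{\gamma\in K^\vee/K}\ \sum_{\nu\in Q(\gamma)+\Z}c(\gamma,\nu)q^\nu\fe_\gamma\]
of weight $1-\frac n2$ for the Weil representation of $K$ whose coefficients $c(\gamma,\nu)$ are all integers. The regularized theta lift of $F$ is a continuous, piecewise linear function on $C_K$. It bends along the hyperplanes $\lambda^\perp$ for which $\lambda\in K^\vee$, $Q(\lambda)<0$ and $c(\lambda,Q(\lambda))\neq0$. These hyperplanes cut $C_K$ into \emph{Weyl chambers}, and the gradient of the lift on a chamber $W$ is the \emph{Weyl vector} $\rho(W,F)$.

These notions are due to Borcherds \cite{Bor98}. He proved that, with $\e(t)=e^{2\pi it}$, the product
\begin{equation}\label{e:product}
\e(\rho(W,F)\cdot Z)\prod_{\lambda\in K^\vee,\ \lambda\cdot W>0}\bigl(1-\e(\lambda\cdot Z)\bigr)^{c(\lambda,Q(\lambda))}
\end{equation}
continues to a meromorphic automorphic form on $K_\R+iC_K$ attached to the lattice $U\oplus K$, where $U$ is the even unimodular hyperbolic plane. The Weyl vector gives the orders of vanishing of this form at the cusp, as well as the values of its multiplier system on translations.

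The vectors $\lambda$ in \eqref{e:product} lie in $K^\vee$, but the Weyl vector need not. It has denominator $24$ for $\eta(\tau_1)\eta(\tau_2)$, and denominator $2$ for Igusa's Siegel cusp form of weight $5$. In the list of open problems in \cite[\S16]{Bor98}, Borcherds asks which congruences Weyl vectors satisfy, especially at the primes $2$ and $3$, and what the lattice
\[\cW(K):=\bigl\langle\rho(W,F)\bigm| F\in\cM(K),\ W\text{ a Weyl chamber of }F\bigr\rangle_\Z\]
is. We answer this question for every $K$.

\begin{theorem}\label{t:main}
Every hyperbolic lattice satisfies $K^\vee\subset\cW(K)\subset\frac1{24}K^\vee$. The subgroup $\cW(K)/K^\vee$ of $\Hom(K,\Q/\Z)$ depends only on the function $Q\bmod 24$.
\end{theorem}

The exact answer involves two families of characters of $K$.
\begin{enumerate}
\item[(I)] Let $m\in\{2,3,4,8\}$, and let $x,y\in K^\vee$ satisfy
\[u\cdot v\equiv x(u)y(v)+x(v)y(u)\pmod m\quad\text{for all }u,v\in K.\]
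Then $Q-xy$ is additive modulo $m$, and we set
\[\chi_{m,x,y}:=\frac{Q+x+y-xy}{m}\in\Hom(K,\Q/\Z).\]
\item[(II)] Let $x,y\in K^\vee$ satisfy $Q\equiv x^2-y^2\pmod4$. To such a pair we attach the character $x/4$.
\end{enumerate}

\begin{theorem}\label{t:precise}
The group $\cW(K)/K^\vee$ is generated by the characters of type {\rm(I)} and {\rm(II)}.
\end{theorem}

The first family is inherited from lattices that contain $U$. The second family is in general not of this origin, and it cannot be omitted, see Remark \ref{r:needed}. Here are some special cases.

\begin{corollary}\label{c:examples}
\leavevmode
\begin{enumerate}
\item Let $p\in\{2,3\}$. If the Gram matrix of $K$ has rank at least $3$ modulo $p$, then $\cW(K)/K^\vee$ has no $p$-torsion.
\item Let $K=U\oplus M$, and let $s$ be the greatest common divisor of all inner products in $M$. Then $\cW(K)/K^\vee$ is cyclic of order $\gcd(24,s)$.
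\item If $K=\la{2N}$, then $\cW(K)/K^\vee$ has order $24/\gcd(12,N+1)$.
\end{enumerate}
\end{corollary}

In rank one, Weyl vectors are computed by mock modular forms whose shadows are unary theta series. For $i\in\{0,1\}$, put
\[\theta_N^{(i)}=\sum_{k\in\Z}k^iq^{k^2/4N}\fe_{k\bmod 2N}.\]
We determine the best possible denominators for both values of $i$.

\begin{theorem}\label{t:mock}
Let $N\geq1$ and $a\in\Z$.
\begin{enumerate}
\item A mock modular form of weight $\frac32$ with integer coefficients and shadow $a\frac{\sqrt N}{8\pi}\theta_N^{(0)}$ exists if and only if $24/\gcd(12,N+1)$ divides $a$.
\item A mock modular form of weight $\frac12$ with integer coefficients and shadow $\frac a{\sqrt N}\theta_N^{(1)}$ exists if and only if $12/\gcd(12,N-1)$ divides $a$.
\end{enumerate}
\end{theorem}

\subsection{Strategy of the proof}
The class of $\rho(W,F)$ modulo $K^\vee$ does not depend on $W$, so it defines a character $\chi_F$ of $K$. This character is compatible with restriction to hyperbolic sublattices. We use this compatibility both to construct characters and to constrain them.

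For the construction, we turn a congruence of type (I) or (II) into an isometric embedding of $K$ in a model lattice of large rank, and we write down a modular form on the model. For type (I), a scalar Jacobi form of weight $0$ suffices. For type (II), the model is $\la2\oplus\la{-2}\oplus A_2(-4)^k$. Here we construct a Jacobi form with values in $2\times2$ matrices, which allows any form to be extended $2$-integrally over a further summand $A_2(-4)$. It is built from the condition that three points of a plane cubic are collinear.

For the constraints, the difficulty is that $K$ may have very few automorphisms. We extend $F$, up to a factor prime to a given $p$, to a larger lattice which has many reflections and transvections. Invariance under these gives linear relations among the values of $\chi_F$. We add two relations coming from the valence formula, and then solve the system over $\Z_2$ and $\Z_3$. The inclusion $K^\vee\subset\cW(K)$ comes from wall-crossing.

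\subsection{Comparison with earlier work}
When $K$ is isotropic, Borcherds gave a formula for the Weyl vector in terms of $E_2$ and Bernoulli polynomials \cite[Theorem 10.4]{Bor98}. In \cite[\S11]{Bor98} he bounded its denominator for lattices $U\oplus M$ and deduced congruences for theta series. We take from that paper the use of automorphisms, and also the embedding trick of \cite[\S8]{Bor98}, from which the bound $24$ follows quickly. The products of Gritsenko and Nikulin \cite{GN98} realize characters of type (I) on $U\oplus\la{-2t}$ for $1\le t\le4$. The restriction of modular forms to sublattices was studied by Ma \cite{Ma19} and Zemel \cite{Zem20}. An algebraic treatment of integral Jacobi forms of one elliptic variable, as sections of line bundles on elliptic curves, can be found in \cite{BM25}.

For $K=\la2$, the Weyl vector is computed by Zagier's Eisenstein series \cite{Zag75}. Bruinier and Schwagenscheidt \cite{BS17} proved its rationality for all $K=\la{2N}$. Dabholkar, Murthy and Zagier \cite{DMZ12} constructed mock modular forms with unary shadows and with a bound on denominators that grows with $N$. Uniform bounds were obtained by Li and Schwagenscheidt \cite[Theorem 1.1]{LS22}. In the normalization of Theorem \ref{t:mock}, they showed that one can take $a=576\gcd(N,4)$ in weight $\frac32$ and $a=24\gcd(N,4)$ in weight $\frac12$, and they raised the possibility of an improvement. The existence part of Theorem \ref{t:mock} combines the method of \cite{DMZ12} with Jacobi forms constructed by Gritsenko \cite{Gri99}.

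\subsection{Organization of the paper}
Section \ref{s:lifts} defines the character $\chi_F$ and establishes its formal properties. Section \ref{s:existence} realizes the characters of type (I) and (II), and Section \ref{s:congruences} shows that they generate all the others. Section \ref{s:final} treats wall-crossing and completes the proofs of the results stated above.

\section{Theta lifts on hyperbolic lattices}\label{s:lifts}

This section collects what we need from \cite{Bor98}. We then introduce the Weyl character of a modular form and describe its behavior under restriction and under automorphisms.

\subsection{Weil representation}
Let $\Lambda$ be an even lattice of signature $(b^+,b^-)$. The lattice $\Lambda(k)$ is obtained by multiplying the bilinear form by $k$, and $\la k$ is the lattice with Gram matrix $(k)$. The Weil representation $\omega_\Lambda$ of $\mathrm{Mp}_2(\Z)$ on $\C[\Lambda^\vee/\Lambda]$ is given on the usual generators by
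\[T\fe_\gamma=\e(Q(\gamma))\fe_\gamma,\qquad
S\fe_\gamma=\frac{\e((b^--b^+)/8)}{\sqrt{|\Lambda^\vee/\Lambda|}}\sum_{\delta}\e(-\gamma\cdot\delta)\fe_\delta.\]
Modular forms and Jacobi forms are weakly holomorphic unless we say otherwise. They are \emph{integral} if all their Fourier coefficients are integers. We write $F_\gamma$ for the components of $F$. Every $F\in\cM(K)$ satisfies $F_\gamma=F_{-\gamma}$.

\subsection{Weyl characters}
For $v\in C_K$ and $\lambda\in K^\vee$, let $\lambda_v$ be the orthogonal projection of $\lambda$ to $\R v$, and let
\[\Theta_K(\tau,v)=\sum_{\lambda\in K^\vee}\e\bigl(\tau Q(\lambda_v)+\bar\tau Q(\lambda-\lambda_v)\bigr)\fe_\lambda.\]
The theta lift of $F\in\cM(K)$ is
\begin{equation}\label{e:lift}
\varphi_F(v)=\frac{\sqrt{Q(v)}}{8\pi}\lim_{T\to\infty}\int_{\mathcal F_T}\la{F(\tau),\Theta_K(\tau,v)}\,(\im\tau)^{1/2}\,d\mu(\tau).
\end{equation}
Here $\mathcal F_T$ is the standard fundamental domain cut off at height $T$, the pairing is Hermitian, and $d\mu$ is the hyperbolic measure. The mean value of $\la{F,\Theta_K}$ along the horizontal segment at height $t$ is $\sum_\lambda c(\lambda,Q(\lambda))e^{-4\pi tQ(\lambda_v)}$. This is bounded for $t\geq1$, locally uniformly in $v$. Since $t^{-3/2}$ is integrable at infinity, $\varphi_F$ is continuous on all of $C_K$, including the walls.

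\begin{theorem}[{\cite[Theorems 6.2 and 10.3]{Bor98}}]\label{t:borcherds}
On each Weyl chamber $W$ we have $\varphi_F(v)=\rho(W,F)\cdot v$ for a vector $\rho(W,F)\in K_\R$. If $W$ and $W'$ are adjacent along $\lambda^\perp$, with $\lambda\in K^\vee$ primitive, then
\begin{equation}\label{e:wall}
\rho(W,F)-\rho(W',F)=\pm\sum_{k\geq1}k\,c(k\lambda,k^2Q(\lambda))\,\lambda.
\end{equation}
\end{theorem}

The right side of \eqref{e:wall} lies in $K^\vee$, so we can make the following definition.

\begin{definition}
The \emph{Weyl character} $\chi_F$ of $F\in\cM(K)$ is the class of any of its Weyl vectors in $K_\R/K^\vee=\Hom(K,\R/\Z)$. We write $\cX(K)$ for the group of all Weyl characters, and $\cY(K)$ for the group generated by the characters of type (I) and (II).
\end{definition}

By continuity, $\chi_F(u)=\varphi_F(u)\bmod\Z$ for every $u\in K\cap C_K$. These vectors generate $K$, so this property characterizes $\chi_F$. In particular, $\chi_F$ is additive in $F$. Replacing $C_K$ by $-C_K$ changes the sign of $\chi_F$ and leaves $\cX(K)$ unchanged.

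\subsection{Restriction and symmetries}
Let $K_1\subset K$ be a hyperbolic sublattice, not necessarily primitive, with $C_{K_1}\subset C_K$. Let $\pi\colon K^\vee\to K_1^\vee$ be the orthogonal projection. The \emph{restriction} of $F\in\cM(K)$ is defined by
\[(F|_{K_1})_\gamma=\sum_{\lambda\in K^\vee,\ \pi(\lambda)=\gamma}F_\lambda\,q^{-Q(\lambda-\gamma)}\qquad(\gamma\in K_1^\vee).\]
It is obtained by pulling $F$ back to $K_1\oplus K_1^\perp$ and contracting with the theta series of $K_1^\perp(-1)$. Both operations preserve modularity \cite{Ma19,Zem20}, so $F|_{K_1}\in\cM(K_1)$.

\begin{lemma}\label{l:restriction}
The Weyl character of $F|_{K_1}$ is $\chi_F|_{K_1}$. The coefficients $c(0,0)$ of $F$ and of $F|_{K_1}$ have the same parity.
\end{lemma}

\begin{proof}
For $v\in C_{K_1}$, the two forms give the same integrand in \eqref{e:lift}. Hence their lifts agree on $C_{K_1}$. The coefficient $c(0,0)$ of $F|_{K_1}$ is the sum of $c(\lambda,Q(\lambda))$ over $\lambda\in\ker\pi$, and $\lambda$ and $-\lambda$ contribute equally.
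\end{proof}

If $g\in O(K)$ preserves $C_K$ and $F_{g\gamma}=F_\gamma$ for all $\gamma$, then $\varphi_F\circ g=\varphi_F$, and therefore $\chi_F\circ g=\chi_F$. We will mostly use the following two cases.

\begin{lemma}\label{l:symmetries}
Let $\chi\in\cX(K)$ and $a,r,u,v\in K$.
\begin{enumerate}
\item If $Q(r)=\varepsilon\in\{\pm1\}$, then $(a\cdot r)\chi(r)=(1+\varepsilon)\chi(a)$.
\item If $Q(u)=u\cdot v=0$, then $(a\cdot u)\chi(v)=\bigl(a\cdot v+Q(v)(a\cdot u)\bigr)\chi(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps
\[a\mapsto-\varepsilon a+(a\cdot r)r\quad\text{and}\quad a\mapsto a+(a\cdot u)v-(a\cdot v)u-Q(v)(a\cdot u)u\]
are isometries. They preserve $C_K$ and act on $K^\vee/K$ by $\pm1$, so they fix $\chi$.
\end{proof}

Let $e,f$ be the standard basis of $U$, and let $x,y$ be the coordinates in this basis, so that $Q=xy$ on $U$. Suppose that $K=U\oplus M$. Part (1) with $r=e-f$ and $a=e$ gives $\chi(e)=\chi(f)$. Part (2) with $u=e$, $a=f$ gives $\chi(v)=Q(v)\chi(e)$ for $v\in M$. Taking also $a\in M$ in part (2), we obtain
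\begin{equation}\label{e:split}
\chi=(Q+x+y-xy)\,\chi(e),\qquad(a\cdot v)\chi(e)=0\quad\text{for }a,v\in M.
\end{equation}

\subsection{Lattices of small rank}
For $K=U$, the products \eqref{e:product} attached to $F=1$ and $F=j-744$ are $\eta(\tau_1)\eta(\tau_2)$ and $\pm(j(\tau_1)-j(\tau_2))$. Reading off their leading exponents gives
\begin{equation}\label{e:U}
\varphi_1=\frac{x+y}{24},\qquad\varphi_{j-744}=-\max(x,y).
\end{equation}

\begin{lemma}\label{l:rankone}
Let $K=\Z r$ with $r\in C_K$, and let $F\in\cM(K)$. If $Q(r)=1$, then $12\chi_F(r)=0$. If $Q(r)=2$, then $4\chi_F(r)=\frac12c(0,0)\bmod\Z$.
\end{lemma}

\begin{proof}
Put $N=Q(r)$. The group $\Gamma_0(N)^+$ generated by $\Gamma_0(N)$ and the Fricke involution acts on $U\oplus K$. It preserves $F$, because $\pm1$ are the only automorphisms of $\Z/2N\Z$. By \cite[Theorem 13.3]{Bor98}, the product \eqref{e:product} with $Z=\tau r$ is a meromorphic modular form of weight $c(0,0)$ for $\Gamma_0(N)^+$, with a unitary multiplier system. Its order at infinity is $\varphi_F(r)$.

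The group $\Gamma_0(N)^+$ is the triangle group of type $(2,3,\infty)$ for $N=1$ and of type $(2,4,\infty)$ for $N=2$. Its cusp has width one. The valence formula thus gives $\varphi_F(r)\in\frac1{12}c(0,0)+\frac16\Z$ in the first case, and $\varphi_F(r)\in\frac18c(0,0)+\frac14\Z$ in the second.
\end{proof}

\section{Jacobi forms and the Tate curve}\label{s:existence}

Our aim in this section is the inclusion $\cY(K)\subset\cX(K)$. We first construct modular forms on some model lattices, and then embed $K$ in these models.

\subsection{Theta decomposition}
Let $\Lambda$ and $M$ be even lattices, with $M$ positive definite. The map
\[F\longmapsto\sum_{\gamma\in\Lambda^\vee/\Lambda}\ \sum_{\mu\in M^\vee}F_{(\gamma,\mu)}(\tau)\,q^{Q(\mu)}\e(\mu\cdot z)\,\fe_\gamma\qquad(z\in M_\C)\]
identifies modular forms of weight $\kappa$ for $\omega_{\Lambda\oplus M(-1)}$ with Jacobi forms of weight $\kappa+\frac12\rk M$, index $M$ and type $\omega_\Lambda$, see \cite[\S5]{EZ85} and \cite{Wil19}. Integral forms correspond to integral forms, and restriction to $\Lambda$ corresponds to setting $z=0$. The index $\la{2t}$ is the classical index $t$.

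In particular, let $\psi$ be an integral scalar Jacobi form of weight $0$ and index $M$, such that $\psi(\tau,0)$ is a constant $d$. For every $F\in\cM(K)$, the product $F\psi$ is then an element of $\cM(K\oplus M(-1))$, and its restriction to $K$ is $dF$.

We usually omit the variable $\tau$. Let $\zeta=\e(z)$, and let $\vartheta(z)$ be the odd Jacobi theta function. By the triple product formula,
\begin{equation}\label{e:phi34}
\phi_{0,3}=\frac{\vartheta(2z)^2}{\vartheta(z)^2}\quad\text{and}\quad\phi_{0,4}=\frac{\vartheta(3z)}{\vartheta(z)}
\end{equation}
are integral Jacobi forms of weight $0$ and classical indices $3$ and $4$, see \cite{GN98}. They are even in $z$, and their values at $z=0$ are $4$ and $3$.

\subsection{The Tate curve}
The first coordinate on the Tate curve is
\[\wp_0(z)=\frac{\wp(z)}{(2\pi i)^2}-\frac1{12}=\frac{\zeta}{(1-\zeta)^2}+\sum_{k\geq1}\sum_{d\mid k}d(\zeta^d-2+\zeta^{-d})q^k.\]
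In terms of the standard weak Jacobi forms of index one \cite[\S9]{EZ85}, put
\[\alpha=\phi_{-2,1}=(\zeta-2+\zeta^{-1})\prod_{k\geq1}\frac{(1-q^k\zeta)^2(1-q^k\zeta^{-1})^2}{(1-q^k)^4},\]
\[\beta=\alpha\wp_0=\tfrac1{12}(\phi_{0,1}-\phi_{-2,1})=1+O(q).\]
Both have integer coefficients, and $\alpha(0)=0$, $\beta(0)=1$. After completing the square, the Tate curve has the equation $Y^2=\Phi_2(X)$, and its $3$-division polynomial is $\Phi_3(X)$, where
\begin{align*}
\Phi_2&=4X^3+X^2+4a_4X+4a_6,\\
\Phi_3&=3X^4+X^3+6a_4X^2+12a_6X+a_6-a_4^2.
\end{align*}
Here $a_4,a_6\in\Z[[q]]$ are the usual Tate coefficients.

Integrality is visible in the coordinate $X$, while modularity is visible in the coordinate $X+\frac1{12}$. The following terminology lets us use both.

\begin{definition}
Consider a polynomial in variables $X,s,t$ whose coefficients are functions of $(\tau,z)$. We say that it has \emph{weight $\kappa$ and index $M$} if, when it is expanded in $X+\frac1{12}$, $s+\frac1{12}$, $t+\frac1{12}$, the coefficient of each monomial of degree $i$ is a Jacobi form of weight $\kappa-2i$ and index $M$.
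\end{definition}

Weights add under multiplication, and differentiation in one of the variables lowers the weight by $2$. A difference of two variables has weight $2$. The polynomials $\Phi_2$ and $\Phi_3$ have weights $6$ and $8$. Since $\Phi_3$ has a constant leading coefficient, taking the remainder modulo $\Phi_3$ preserves weight and index. Finally,
\begin{equation}\label{e:g}
g(X)=\prod_{i=1}^k\bigl(\beta(z_i)-X\alpha(z_i)\bigr)
\end{equation}
has weight $0$ and index $\la2^k$. Its coefficients are integral, its roots are the values $\wp_0(z_i)$, and $g=1$ at $z=0$.

\subsection{The model of type (I)}
Let $M_{m,k}$ be the sublattice of vectors of even norm in $\la m^k$. It is all of $\la m^k$ when $m$ is even.

\begin{proposition}\label{p:modelI}
Let $m\in\{2,3,4,8\}$ and $k\geq1$. Then $\chi_{m,x,y}$ is a Weyl character of $U\oplus M_{m,k}(-1)$, where $x,y$ are the coordinates on $U$.
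\end{proposition}

\begin{proof}
Let $\psi$ be an integral Jacobi form of weight $0$ and index $M_{m,k}$ with $\psi(\tau,0)=d\in\Z$. View it as an element of $\cM(U\oplus M_{m,k}(-1))$. Lemma \ref{l:restriction} and \eqref{e:U} give $\chi_\psi(e)=d/24$. By \eqref{e:split},
\[\chi_\psi=\frac d{24}(Q+x+y-xy).\]
It is therefore enough to find $\psi$ such that $d$ is prime to $3$ if $m=3$, and $d$ is an odd multiple of $8/m$ if $m$ is even.

For $m=3$, take $\psi=\prod_i\vartheta(2z_i)/\vartheta(z_i)$. The signs in the elliptic transformation laws of the factors cancel on $M_{3,k}$, and $d=2^k$.

For even $m$, let $X_1,\dots,X_4$ be the roots of $\Phi_3$. Take the elementary symmetric function of degree $m/2$ in $g(X_1),\dots,g(X_4)$. It is a polynomial over $\Z$ in the coefficients of $g$ and $\frac13\Phi_3$, and it is homogeneous of degree $m/2$ in those of $g$. It does not change when the coordinate $X$ is translated. Computing it in the coordinate $X+\frac1{12}$ shows that it is a Jacobi form of weight $0$ and index $\la m^k$. Computing it in the coordinate $X$ shows that it becomes integral after multiplication by a power of $3$. Its value at $z=0$ is $4$, $6$, $1$ for $m=2$, $4$, $8$, as required.
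\end{proof}

\subsection{The model of type (II)}
The next proposition is the main construction of the paper.

\begin{proposition}\label{p:extension}
Let $\Lambda$ be a negative definite even lattice, and let $F\in\cM(\la2\oplus\Lambda)$. Then $3^5F$ is the restriction of an $O(A_2)$-invariant element of $\cM(\la2\oplus\Lambda\oplus A_2(-4))$.
\end{proposition}

We begin with the kernel of the operator that performs this extension.

\begin{lemma}\label{l:kernel}
There is a polynomial $A(s,t)$ of weight $2$ and index $A_2(4)$, of degree at most one in each variable, with the following properties. The coefficients of $3^4A$ have integral Fourier expansions and are invariant under $O(A_2)$. At $z=0$ we have $A=3(s-t)$.
\end{lemma}

\begin{proof}
For $h=h_0+h_1X+h_2X^2+h_3X^3$, let $R(h)$ be the discriminant of the quadratic polynomial $h-\frac14h_3\Phi_2$. Explicitly,
\[R(h)=(h_1-a_4h_3)^2-(4h_2-h_3)(h_0-a_6h_3).\]
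This is a quadratic form over $\Z[[q]]$. Discriminants are invariant under translation. Hence, if $h$ has weight $\kappa$ and index $M$, then $R(h)$ has weight $2\kappa-4$ and index $M(2)$.

Take $k=3$ in \eqref{e:g}, and restrict to $z_1+z_2+z_3=0$. Then $g$ has index $A_2(2)$. It is invariant under permutations of the $z_i$ and under $z\mapsto-z$, and so under $O(A_2)$. For general $z$, the three points $z_i$ of the Tate curve lie on a line $Y=\ell(X)$. Thus $\Phi_2-\ell^2=4\prod_i(X-\wp_0(z_i))$. It follows that $g-\frac14g_3\Phi_2=-\frac14g_3\ell^2$, and therefore
\begin{equation}\label{e:collinear}
R(g)=0.
\end{equation}

Now put
\[B(s,t)=R\bigl((X-s)(X-t)g(X)\bmod\Phi_3\bigr).\]
This polynomial has weight $4$ and index $A_2(4)$. Division of a quintic by $\Phi_3$ introduces a denominator dividing $9$, so $3^4B$ is integral. The polynomial $B$ is symmetric and has degree at most two in each variable. The coefficient of $s^2t^2$ is $R(g)$, which vanishes by \eqref{e:collinear}. So
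\[B=b_3\,st(s+t)+b_2(s^2+t^2)+b_2'\,st+b_1(s+t)+b_0.\]
We define
\[A=\partial_sB+\tfrac12(s-t)\partial_s^2B=3b_3\,st+3b_2\,s+(b_2'-b_2)t+b_1.\]
The first expression shows that $A$ has weight $2$. The second gives the assertions on degrees and integrality. At $z=0$ we have $g=1$, so $B=(s-t)^2$ and $A=3(s-t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:extension}]
We first encode modular forms for $\la2\oplus\Lambda$ as linear polynomials. Such a form of weight $\kappa$ is a pair $(F_0,F_1)$ of functions with values in $\C[\Lambda^\vee/\Lambda]$. For a new elliptic variable $w$, let
\[\theta_i(w)=\sum_{k\equiv i\,(2)}q^{k^2/4}\e(kw),\qquad i=0,1.\]
The vector $(\theta_0,\theta_1)$ has weight $\frac12$ and type $\omega_{\la2}$, and $\det\omega_{\la2}$ is the multiplier system of $\eta^6$. Hence
\[(F_0,F_1)\longmapsto\eta^{-6}\bigl(F_0\theta_1(w)-F_1\theta_0(w)\bigr)\]
is a bijection onto the Jacobi forms of weight $\kappa-\frac52$, classical index one and type $\omega_\Lambda$. Such a Jacobi form is uniquely of the shape
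\[h_0\alpha(w)+h_1\beta(w)=\alpha(w)\,h(\wp_0(w)),\]
where $h(s)=h_0+h_1s$ is a polynomial of weight $\kappa-\frac12$ and type $\omega_\Lambda$. Comparing constant terms in $q$ shows that $(\alpha,\beta)$ and $(\theta_0,q^{-1/4}\theta_1)$ differ by a matrix in $\mathrm{GL}_2(\Z[[q]])$. So $F$ is integral if and only if $h_0$ and $h_1$ are.

Let $h$ correspond to the given form $F$, and put
\[\tilde h(s)=3^4\bigl(A(s,t)\,\partial_th(t)-h(t)\,\partial_tA(s,t)\bigr).\]
Since $A$ and $h$ are linear in $t$, this does not depend on $t$. It is linear in $s$, has integral coefficients, has the same weight and type as $h$, and has index $A_2(4)$. At $z=0$ it equals $3^5\bigl((s-t)h_1+h(t)\bigr)=3^5h(s)$.

The theta decomposition in $z$ turns $\tilde h$ into an integral linear polynomial of type $\omega_{\Lambda\oplus A_2(-4)}$. By the first paragraph, applied to $\Lambda\oplus A_2(-4)$, it corresponds to a modular form with the stated properties.
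\end{proof}

\begin{corollary}\label{c:modelII}
For $k\geq1$, the character $x/4$ is a Weyl character of $\la2\oplus\la{-2}\oplus A_2(-4)^k$, where $x$ is the first coordinate.
\end{corollary}

\begin{proof}
The vectors $e+f$ and $e-f$ span a copy of $\la2\oplus\la{-2}$ in $U$. By \eqref{e:U}, the restriction of $1\in\cM(U)$ has Weyl character $x/12$. Apply Proposition \ref{p:extension} $k$ times. At each step, the Weyl character is invariant under a rotation $\sigma$ of order $6$ of the new summand. Since $\sigma-1$ is bijective on $A_2$, the character vanishes on that summand. We end with the Weyl character $3^{5k}x/12=\pm x/4$.
\end{proof}

\subsection{Embeddings in the models}
The linear forms in (I) and (II) only matter modulo $24$. We use this freedom as follows.

\begin{lemma}\label{l:positive}
Let $a,b\in K_\Q$ and $c>0$. There are $a'\in a+24K$ and $b'\in b+24K$ such that the quadratic form $a'^2-b'^2-Q$ is positive definite and is at least $c$ on $K\setminus\{0\}$.
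\end{lemma}

\begin{proof}
The hyperplanes $u^\perp$ with $u\in K$ and $-c\leq Q(u)<0$ are locally finite in $C_K$. Their complement is a non-empty open cone, so it contains a vector $b'\in b+24K$. Then $-Q(u)>c$ for every non-zero $u\in K$ with $b'(u)=0$.

Choose $c_1>0$ so that $Q_+=c_1b'^2-Q$ is positive definite. Let $k$ be a positive integer with $kb'\in24K$, and put $a'=a+kb'$. From $kb'=a'-a$ we get $k^2b'^2\leq c_2(a'^2+Q_+)$, with $c_2$ independent of $k$. For large $k$ it follows that
\[a'^2-b'^2-Q=a'^2+Q_+-(c_1+1)b'^2\geq\tfrac12(a'^2+Q_+)\geq\frac{k^2}{2c_2}b'^2.\]
So the form is positive definite. For large $k$, it is at least $c$ on all $u\in K$ with $b'(u)\neq0$. On the remaining non-zero vectors it is at least $-Q(u)>c$.
\end{proof}

We also need the theorem of Hsia, Kitaoka and Kneser \cite{HKK78}: for a positive definite lattice $\Lambda$ of rank at least $2n+3$, there is a constant $c(\Lambda)$ such that a positive definite lattice of rank $n$ and minimum at least $c(\Lambda)$ embeds in $\Lambda$ as soon as it does so over every $\Z_p$.

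We apply it to $\Z^k$ and $A_2^k$, with $k$ large in terms of $n$. Over each $\Z_p$, the lattice $\Z^k$ contains $\la1\oplus U^n$, and $A_2^k$ contains $U^n$. Every even lattice of rank $n$ embeds in $U^n$. Every integral symmetric bilinear form is the sum of an even form and the square of a linear form, so every integral lattice of rank $n$ embeds in $\la1\oplus U^n$. Consequently, positive definite integral lattices of rank $n$ and large minimum embed in $\Z^k$, and the even ones also embed in $A_2^k$.

\begin{theorem}\label{t:existence}
For every hyperbolic lattice, $\cY(K)\subset\cX(K)$.
\end{theorem}

\begin{proof}
Consider a character $\chi_{m,x,y}$ of type (I). Apply Lemma \ref{l:positive} to $a=\frac12(x+y)$ and $b=\frac12(x-y)$. After changing $x$ and $y$ modulo $24$, we may assume that $P=xy-Q$ is positive definite with large minimum. The bilinear form of $P$ is divisible by $m$. Hence there is an isometric embedding $\iota$ of $(K,P)$ in $\la m^k$. Its image lies in $M_{m,k}$, because $P$ takes integer values. The map
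\[K\to U\oplus M_{m,k}(-1),\qquad u\mapsto\bigl(x(u),y(u),\iota(u)\bigr)\]
is then an isometric embedding. By Proposition \ref{p:modelI} and Lemma \ref{l:restriction}, $\chi_{m,x,y}\in\cX(K)$.

For a character of type (II), we may assume in the same way that the integer-valued form $P=\frac14(x^2-y^2-Q)$ is positive definite with large minimum. An embedding $\iota$ of $(K,P)$ in $A_2^k$ gives an isometric embedding $(x,y,\iota)$ of $K$ in $\la2\oplus\la{-2}\oplus A_2(-4)^k$. Now apply Corollary \ref{c:modelII}.
\end{proof}

\begin{remark}\label{r:needed}
Let $K=\la2\oplus A_2(-4)$, with first coordinate $x_0$. The character $x_0/4$ is of type (II) and has order $4$. It is not a combination of characters of type (I). Indeed, the image of $K$ in $\Hom(K,\Z/8)$ is $\Z/4\times(\Z/2)^2$. This group needs three generators, so $m=8$ does not occur. For $m=4$ we must have $xy\equiv Q\equiv x_0\pmod2$, which forces $x\equiv y\equiv x_0\pmod 2$. Then $\chi_{4,x,y}$ has order at most $2$.
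\end{remark}

\section{Congruences for Weyl characters}\label{s:congruences}

Here we prove the opposite inclusion $\cX(K)\subset\cY(K)$. A uniform bound reduces it to the primes $2$ and $3$, which we then treat separately.

\subsection{A uniform bound}
The following argument uses the embedding trick of \cite[\S8]{Bor98}.

\begin{proposition}\label{p:24}
For every hyperbolic lattice, $24\,\cX(K)=0$.
\end{proposition}

\begin{proof}
Let $\tilde K=K\oplus E_8(-1)^3$. By Lemma \ref{l:symmetries}(1), a Weyl character of $\tilde K$ vanishes on every vector $r$ with $Q(r)=-1$ and $r\cdot\tilde K=\Z$. The roots of $E_8(-1)^3$ are such vectors. So is $u+w_1+w_2$, where $u\in K\cap C_K$ is arbitrary, $w_1$ is a root of the first copy of $E_8(-1)$, and $w_2$ is a vector of the second copy with $Q(w_2)=-Q(u)$. These vectors generate $\tilde K$, so $\cX(\tilde K)=0$.

Let $N_1$ and $N_2$ be the Niemeier lattices with root systems $A_3^8$ and $A_2^{12}$. They have $96$ and $72$ roots, so their theta series differ by $24\Delta$. Both lattices $K\oplus N_i(-1)$ are isometric to $\tilde K$ by \cite[Corollary 1.13.3]{Nik79}. For $F\in\cM(K)$, the form $F/\Delta$ belongs to $\cM(K\oplus N_i(-1))$, where its Weyl character is zero. Its restriction to $K$ is $F\Theta_{N_i}/\Delta$. The difference of these two restrictions is $24F$, and so $24\chi_F=0$.
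\end{proof}

\subsection{Local relations}
Fix $p\in\{2,3\}$ and a character $\chi\in\cX(K)$ whose order is a power of $p$. It extends by continuity to $K_p=K\otimes\Z_p$. Put $t=4$ if $p=2$, and $t=3$ if $p=3$.

\begin{proposition}\label{p:relations}
There is $\delta\in\{0,\frac12\}$, with $\delta=0$ if $p=3$, such that the following holds for all $a,r,u,v\in K_p$.
\begin{enumerate}
\item[(R1)] If $Q(r)=\varepsilon+tk$ with $\varepsilon=\pm1$ and $k\in\Z_p$, then
\[(a\cdot r)\bigl(\chi(r)+k\delta\bigr)=(1+\varepsilon)\chi(a).\]
\item[(R2)] If $p=2$, $Q(u)=4k$ with $k\in\Z_2$, and $u\cdot v\equiv0\pmod8$, then
\[(a\cdot u)\chi(v)=\bigl(a\cdot v+Q(v)(a\cdot u)\bigr)\bigl(\chi(u)+k\delta\bigr).\]
\item[(R3)] If $p=2$, then $4\chi$ vanishes on $\{Q\equiv1\bmod4\}$ and is constant on $\{Q\equiv2\bmod4\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{p:24}, the hypotheses and the conclusions only depend on the vectors modulo $p^3$. We may therefore assume that all the vectors lie in $K$, and that $r$ and $u$ lie in $C_K$ and have large norm.

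Write $\chi=\chi_F$. Let $K'=K\oplus\la{-2t}^6$, and let $w_1,\dots,w_6$ be the basis of the new summand. The form $F\prod_{i=1}^6\phi_{0,t}(z_i)$ belongs to $\cM(K')$, see \eqref{e:phi34}. Its restriction to $K$ is a multiple of $F$ by an integer prime to $p$. Hence a suitable integer multiple $F'$ of it has a Weyl character $\chi'$ of $p$-power order with $\chi'|_K=\chi$.

The form $F'$ is invariant under permutations and sign changes of the $w_i$. So $\delta=\chi'(w_i)$ is independent of $i$, and $2\delta=0$. For $w=\sum k_iw_i$ and $k=\sum k_i^2$, we get
\[Q(w)=-tk,\qquad\chi'(w)=k\delta.\]
By Lagrange's theorem, every $k\geq0$ is obtained with $w$ in the span of $w_1,\dots,w_4$.

For (R1), choose $w$ with $Q(r+w)=\varepsilon$, and apply Lemma \ref{l:symmetries}(1) to $r+w\in K'$.

For (R2), choose $w$ in the span of $w_1,\dots,w_4$ such that $u'=u+w+w_5$ is isotropic. Write $u\cdot v=8l$ and put $v'=v+l(w_5+w_6)$. Then $u'\cdot v'=0$, $\chi'(v')=\chi(v)$ and $Q(v')\equiv Q(v)\pmod8$. Since $8\chi'=0$, Lemma \ref{l:symmetries}(2) for $u'$ and $v'$ gives (R2).

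For (R3), choose $w$ such that $r'=r+w$ has $Q(r')\in\{1,2\}$. Then $4\chi(r)=4\chi'(r')$. Apply Lemma \ref{l:rankone} to the restriction of $F'$ to $\Z r'$. If $Q(r')=1$, we get $4\chi(r)=0$. If $Q(r')=2$, then $4\chi(r)$ is determined by the parity of the coefficient $c(0,0)$ of this restriction. By Lemma \ref{l:restriction}, that parity does not depend on $r$.
\end{proof}

In what follows we use $\Z_p$-valued linear forms in (I) and (II). This is harmless, since they can be approximated by elements of $K^\vee$.

\subsection{The prime 3}

\begin{proposition}\label{p:three}
If $\chi\in\cX(K)$ has order $3$, then $\chi\in\cY(K)$.
\end{proposition}

\begin{proof}
Let $V$ be the quotient of $K/3K$ by the radical of the bilinear form. If $V=0$, then $\chi=\chi_{3,x,0}$ for some $x$.

Suppose that $V\neq0$ does not represent $1$. A non-degenerate binary form over $\mathbb F_3$ represents $1$, so $V$ is a line and $Q\equiv-b^2$ for a linear form $b$. Relation (R1) with $a=r$ gives $\chi(r)=0$ whenever $b(r)\not\equiv0\pmod3$. Then $\chi=0$, contrary to our assumption.

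Suppose finally that $Q(r)\equiv1\pmod3$ for some $r$. By (R1), $\chi=\pm r/3$. This applies to every such $r$, so $\pm r$ are the only vectors of $V$ with $Q=1$. The subspace $r^\perp\subset V$ therefore does not represent $1$, and has dimension at most one. Thus $Q\equiv a^2-b^2\pmod3$, where $a=r/2$ and $b$ is a linear form, possibly zero. Then $\chi=\pm\chi_{3,a+b,a-b}$.
\end{proof}

\subsection{The prime 2}

\begin{proposition}\label{p:two}
If $\chi\in\cX(K)$ has order dividing $8$, then $\chi\in\cY(K)$.
\end{proposition}

\begin{proof}
We use the following observation several times. If $m\in\{2,4\}$ divides all inner products in $K$, then
\begin{equation}\label{e:all}
\text{every character killed by $m$ belongs to $\cY(K)$,}
\end{equation}
because it has the form $\chi_{m,x,0}=(Q+x)/m$. Note also that $\delta$ drops out of (R1) and (R2) when all inner products are even.

\medskip
{\bf First case:} Some inner product is odd. Call $r\in K_2$ unimodular if $r\cdot K_2=\Z_2$.

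Suppose that some unimodular vector has even $Q$. By Hensel's lemma there is then an isotropic unimodular vector, so $K_2=(U\otimes\Z_2)\oplus M$. Relations (R1) and (R2) with $k=0$ give \eqref{e:split}. If $\chi\neq0$ and $m$ is the order of $\chi(e)$, then $m$ divides all inner products in $M$, and $\chi$ is a multiple of $\chi_{m,x,y}$.

Otherwise, every unimodular vector $r_0$ has odd $Q$. Choose $a$ with $a\cdot r_0$ odd. By Hensel's lemma, $Q(r_0+sa)=-1$ for some $s\in2\Z_2$, and (R1) gives $\chi(r_0+sa)=0$. The unimodular vectors form the complement of a proper subspace of $K/2K$, so they span it. Hence the vectors $r_0+sa$ generate $K_2$, and $\chi=0$.

\medskip
{\bf Second case:} All inner products are even, and $Q$ takes an odd value. By \eqref{e:all}, we may assume that $2\chi\neq0$. Relation (R1) with $a=r$ shows that
\begin{equation}\label{e:minus}
2\chi(r)=0\quad\text{if }Q(r)\equiv3\pmod4.
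\end{equation}
If $Q(r)\equiv1\pmod4$, then (R1) reads $2\chi(a)=(a\cdot r)\chi(r)$. Since $2\chi\neq0$ and $a\cdot r$ is even, we have $2\chi(r)\neq0$. Together with (R3), this gives
\begin{equation}\label{e:plus}
\chi(r)=\pm\tfrac14\quad\text{and}\quad2\chi(a)=\tfrac14\,a\cdot r\quad\text{for all }a,\qquad\text{if }Q(r)\equiv1\pmod4.
\end{equation}
The function $Q$ is linear modulo $2$, so the vectors with odd $Q$ generate $K_2$. By \eqref{e:minus}, there is thus a vector $s$ with $Q(s)\equiv1\pmod4$. Write $K_2=\Z_2s\oplus M$ with $M=s^\perp$, and let $x$ be the coordinate along $s$. By \eqref{e:plus}, $2\chi=x/2$.

Let $v\in M$. We cannot have $Q(v)\equiv1\pmod4$, by \eqref{e:plus} for $r=v$. We cannot have $Q(v)\equiv2\pmod4$, by \eqref{e:minus} for $r=s+v$. If $Q(v)\equiv0\pmod4$, then \eqref{e:plus} for $r=s$ and $r=s+v$ gives $v\cdot K_2\subset4\Z_2$. Let $M_0\subset M$ be the sublattice of index at most two on which $Q$ is even. We have shown that $Q\equiv0$ on $M_0$ and $Q\equiv-1$ on $M\setminus M_0$, modulo $4$. Therefore $Q\equiv x^2-y^2\pmod4$ for a linear form $y$. So $x/4$ is of type (II). The difference $\chi-x/4$ is killed by $2$, and we conclude by \eqref{e:all}.

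\medskip
{\bf Third case:} All values of $Q$ are even, and some inner product is congruent to $2$ modulo $4$.

Suppose first that some $u$ satisfies $u\cdot K_2=2\Z_2$ and $Q(u)\equiv0\pmod4$. Hensel's lemma for $Q/2$ gives $K_2=P\oplus M$, where $P$ has a basis of isotropic vectors $e,f$ with $e\cdot f=2$. Let $x,y$ be the coordinates on $P$, and let $m$ be the order of $\chi|_P$. Relation (R2) with $u\in\{e,f\}$ and $a,v\in M$ shows that $m$ divides all inner products in $M$. With $u=e$, $a=f$ and $v\in M$, it gives $2\chi(v)=(v\cdot v)\chi(e)=0$. If $m=1$, we are done by \eqref{e:all}. Otherwise, the characters $\chi_{m,x,2y}$ and $\chi_{m,2x,y}$ are defined, and their restrictions to $M$ are killed by $2$. Their restrictions to $P$ are $(x+2y)/m$ and $(2x+y)/m$, which generate all characters of $P$ killed by $m$. After subtracting a combination of them, we have $2\chi=0$, and \eqref{e:all} applies.

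Suppose now that there is no such $u$. Choose $e,f$ with $e\cdot f=2$. They span an orthogonal summand $P$ of $K_2=P\oplus M$, with coordinates $x,y$. Every vector outside $2P+M$ has $Q\equiv2\pmod4$, and so $Q\equiv0\pmod4$ on $M$. By (R3), $4\chi$ is constant outside $2P+M$. This set contains $e$, $f$ and $e+f$, and it generates $K_2$. Hence $4\chi=0$. Relation (R2) with $u\in M$, $v=e$ and $a=f$ gives $2\chi|_M=0$. Thus $2\chi$ is a combination of $x/2=2\chi_{4,x,2y}$ and $y/2=2\chi_{4,2x,y}$. Again we conclude by \eqref{e:all}.

\medskip
{\bf Last case:} All inner products are divisible by $4$. By \eqref{e:all}, we may assume that $\chi=x/8$, where the linear form $x$ is non-zero modulo $2$. On $V=K/2K$, consider the bilinear form $b(u,v)=\frac14u\cdot v\bmod2$. Let $V_0\subset V$ be the kernel of $x$.

The function $b(u,u)=\frac12Q(u)\bmod2$ is linear. By (R3), $x$ is constant modulo $2$ on the set where this function equals $1$. So the function is either $0$ or $x$. In both cases $b$ is alternating on $V_0$.

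Fix $v$ with $x(v)$ odd. If $u\in V_0$ and $b(u,v)=0$, then (R2) applies to $u$ and $v$. Its right side is a multiple of $4\chi(u)=0$. It follows that $b(a,u)=0$ for all $a$. The radical of the alternating form $b|_{V_0}$ thus has codimension at most one, and so $b|_{V_0}=0$. We can therefore write
\[b=x\otimes z+z\otimes x+\epsilon\,x\otimes x\]
with $z\in K^\vee$ and $\epsilon\in\{0,1\}$. Put $y=4z+2\epsilon x$. Then $\chi_{8,x,y}$ is defined, and $\chi-\chi_{8,x,y}$ is killed by $4$, because $Q$ and $y$ take even values. One more application of \eqref{e:all} ends the proof.
\end{proof}

\section{The lattice of Weyl vectors}\label{s:final}

The last two sections determine $\cW(K)+K^\vee$. We now show that $\cW(K)$ contains $K^\vee$, and deduce the statements of the introduction.

\subsection{Wall-crossing}
To apply \eqref{e:wall}, we need forms whose coefficients in a given class are not all divisible by a given prime. This includes the primes that divide the discriminant.

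\begin{lemma}\label{l:nonzero}
For every prime $p$ and every $\gamma\in K^\vee/K$, there is $F\in\cM(K)$ with $F_\gamma\not\equiv0\pmod p$.
\end{lemma}

\begin{proof}
Let $N$ be the order of $\gamma$. Put $t=N/2$ if $N$ is even, and $t=N$ if $N$ is odd. Then $Q(\gamma)\in\frac t{N^2}\Z$. So we can choose $k\geq1$ such that the vector $\delta=(\frac1N,\dots,\frac1N)$ in the dual of $\Lambda=\la{-2t}^k$ satisfies $Q(\delta)\equiv Q(\gamma)\pmod1$.

Let $E_{4,1}=1+O(q)$ be the Jacobi Eisenstein series of weight $4$ and index one, which is integral. The forms $\alpha^iE_{4,1}^{t-i}$, for $0\leq i\leq t$, have even weight and index $t$. Their coefficients at $\zeta^0,\dots,\zeta^t$ form a matrix over $\Z[[q]]$ which is unitriangular modulo $q$, and hence invertible. Now take products of $k$ such forms in independent variables. We find that
\[G_0=q^{Q(\delta)}\sum_{\delta'}\fe_{\delta'}\]
is a $\Z((q))$-linear combination of integral modular forms for $\omega_\Lambda$ whose weights are congruent to $-k/2$ modulo $2$. Here $\delta'$ runs over the distinct classes obtained from $\delta$ by changing signs of coordinates.

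The element $(\gamma,\delta)$ generates an isotropic subgroup $H$ of the discriminant group of $K\oplus\Lambda(-1)$. By \cite[Corollary 1.10.2]{Nik79}, there is a positive definite even lattice with discriminant form $H^\perp/H$. Its rank is congruent to $2-n+k$ modulo $8$. Pull its theta series back to $H^\perp$ and extend by zero. This gives an integral holomorphic modular form $\Theta$ for $\omega_{K\oplus\Lambda(-1)}$ with constant term $\sum_{h\in H}\fe_h$.

Contraction with $\Theta$ is $\Z((q))$-linear, and it maps integral forms for $\omega_\Lambda$ to integral forms for $\omega_K$. Since $N\delta=0$ in $\Lambda^\vee/\Lambda$, we have $(\gamma,\delta')\in H$ only for $\delta'=\delta$. So the $\gamma$-component of the contraction of $G_0$ is $q^{Q(\delta)}(1+O(q))$. Therefore one of the forms used to express $G_0$ has a contraction $F$ with $F_\gamma\not\equiv0\pmod p$. The weight of $F$ is congruent to $1-n/2$ modulo $2$. We correct it by multiplying with a monomial in $E_4$, $E_6$ and $\Delta^{-1}$.
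\end{proof}

\begin{proposition}\label{p:dual}
For every hyperbolic lattice, $K^\vee\subset\cW(K)$.
\end{proposition}

\begin{proof}
If $K=\Z r$ with $Q(r)=N$, embed it in $U$ by $r\mapsto e+Nf$. By \eqref{e:U}, the restriction $F$ of $24+(j-744)$ satisfies $\varphi_F(r)=(N+1)-N=1$. Its Weyl vector generates $K^\vee$.

Let $n\geq2$. We show that the differences \eqref{e:wall} generate $K^\vee$. If they do not, they all lie in the kernel of a non-zero homomorphism $\ell\colon K^\vee\to\Z/p\Z$, for some prime $p$. For each class $\gamma$, choose a form $F^\gamma$ as in Lemma \ref{l:nonzero}. Let $\nu_\gamma$ be the least exponent in its $\gamma$-component whose coefficient is prime to $p$.

Extend a primitive vector $\mu_1$ with $Q(\mu_1)<0$ to a basis $\mu_1,\dots,\mu_n$ of $K^\vee$. Among the primitive vectors $k\mu_1+\mu_i$ with $i\geq2$, there are vectors $\lambda$ with $\ell(\lambda)\neq0$ and with $Q(\lambda)$ arbitrarily negative. Take such a $\lambda$, let $\gamma$ be its class, and put
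\[F=j^{\,\nu_\gamma-Q(\lambda)}F^\gamma\in\cM(K).\]
The coefficient $c(\lambda,Q(\lambda))$ of $F$ is prime to $p$. All exponents of $F$ are at least $Q(\lambda)-c_0$, with $c_0$ independent of $\lambda$. If $Q(\lambda)$ is negative enough, the terms with $k\geq2$ in \eqref{e:wall} therefore vanish. The Weyl vector of $F$ then jumps by $\pm c(\lambda,Q(\lambda))\lambda$ across $\lambda^\perp$. This vector is not in the kernel of $\ell$, a contradiction.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:precise}]
By Proposition \ref{p:dual}, $\cW(K)$ contains $K^\vee$, and the quotient is $\cX(K)$. This group is killed by $24$, by Proposition \ref{p:24}. Propositions \ref{p:three} and \ref{p:two} give $\cX(K)\subset\cY(K)$, and Theorem \ref{t:existence} gives equality. The definition of $\cY(K)$ only involves $Q$ modulo $24$.
\end{proof}

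\begin{proof}[Proof of Corollary \ref{c:examples}]
A congruence of type (I) with $p\mid m$ forces the Gram matrix to have rank at most two modulo $p$. One of type (II) forces it to vanish modulo $2$. This proves (1).

In (2), Equation \eqref{e:split} and Proposition \ref{p:24} show that a Weyl character $\chi$ is determined by $\chi(e)$, and that $\gcd(24,s)\chi(e)=0$. For each $m\in\{2,3,4,8\}$ dividing $s$, the character $\chi_{m,x,y}$ takes the value $1/m$ at $e$.

In (3), let $r$ generate $K$. The value $(N+1)/24$ at $r$ is attained by \eqref{e:U}, and the value $1/2$ by \eqref{e:all}. They generate a group of order $24/\gcd(12,N+1)$. Conversely, (R1) with $a=r$ shows that there is no $3$-torsion if $N\equiv2\pmod3$, and that the $2$-primary part is killed by $2$ if $N\equiv3\pmod4$. By (R3), that part is killed by $4$ if $N\equiv1\pmod4$.
\end{proof}

\subsection{Mock modular forms}
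Let $K=\Z r$, with $r\in C_K$ and $Q(r)=N$. A mock modular form $G$ of weight $2-\kappa$ is the holomorphic part of a harmonic Maass form $\widehat G$ for the dual of $\omega_K$. Its shadow is $2i(\im\tau)^{2-\kappa}\overline{\partial_{\bar\tau}\widehat G}$. Suppose that the shadow $g$ is holomorphic at the cusp, and let $F$ be a modular form of weight $\kappa$ for $\omega_K$. By Stokes' theorem, the constant term $\{F,G\}$ of $\sum_\gamma F_\gamma G_\gamma$ equals the regularized Petersson product $(F,g)$, see \cite[Proposition 3.5]{BF04} and \cite[\S2.3]{LS22}.

Suppose that $G$ has shadow $a\frac{\sqrt N}{8\pi}\theta_N^{(0)}$ with $a$ real. The series $\theta_N^{(0)}$ is the restriction of $1\in\cM(U)$ along $r\mapsto e+Nf$. Hence \eqref{e:lift} and \eqref{e:U} give
\begin{equation}\label{e:pair0}
\{F,G\}=a\varphi_F(r)\quad\text{for }F\in\cM(K),\qquad\{\theta_N^{(0)},G\}=\frac{a(N+1)}{24}.
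\end{equation}
The Rankin--Selberg method gives $(\theta_N^{(1)},\theta_N^{(1)})=\frac16\sqrt N(N-1)$, see also \cite{BS17}. So if $G$ has shadow $\frac a{\sqrt N}\theta_N^{(1)}$, then
\begin{equation}\label{e:pair1}
\{\theta_N^{(1)},G\}=\frac{a(N-1)}6.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:mock}]
Let $G$ be integral. In weight $\frac32$, Equation \eqref{e:pair0} shows that $a$ kills $\cX(K)$. The necessity of the condition follows from Corollary \ref{c:examples}(3). In weight $\frac12$, both $G$ and $\theta_N^{(1)}$ change sign under $\gamma\mapsto-\gamma$. The left side of \eqref{e:pair1} is therefore even, and $12$ divides $a(N-1)$.

We turn to existence. Part (2) is trivial for $N=1$, where $\theta_1^{(1)}=0$, so we exclude this case. Put $l=N+1$ in part (1) and $l=N-1$ in part (2), and let $d=12/\gcd(12,l)$. By \cite[Theorem 1.9]{Gri99}, there is an integral weak Jacobi form
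\[\phi=d+\frac{ld}{12}(\zeta-2+\zeta^{-1})+O(q)\]
of weight $0$ and index $l$. Its value at $z=0$ is the constant $d$. Let $\phi_{-1,2}=\zeta-\zeta^{-1}+O(q)$ be the integral weak Jacobi form of weight $-1$ and index $2$. In the two parts we consider, respectively,
\begin{align*}
\Psi_0&=\frac{\phi}{\alpha}-d\sum_{k\in\Z}q^{Nk^2}\zeta^{2Nk}\frac{q^k\zeta}{(1-q^k\zeta)^2},\\
\Psi_1&=\frac{\phi\,\phi_{-1,2}}{\alpha}-d\sum_{k\in\Z}q^{Nk^2}\zeta^{2Nk}\frac{q^k\zeta+1}{q^k\zeta-1}.
\end{align*}
The first term of $\Psi_i$ is a meromorphic Jacobi form of weight $2-i$ and index $N$, with poles only at $z\in\Z+\Z\tau$. The second term cancels these poles. By \cite[Theorems 8.1 and 8.3, \S9]{DMZ12}, the theta decomposition of $\Psi_i$ is a mock modular form $G_i$ of weight $\frac32-i$, whose shadow is a constant multiple of $\theta_N^{(i)}$. Expanding both terms in the region $|q|<|\zeta|<1$ shows that $G_i$ is integral.

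It remains to find the constant. We have
\[\Psi_0=\frac{ld}{12}+O(q),\qquad\Psi_1=\frac{ld}{12}(\zeta-\zeta^{-1})+O(q).\]
The number $\{\theta_N^{(i)},G_i\}$ is the constant term of $(\zeta\partial_\zeta)^i\Psi_i$ at $z=0$. It equals $(N+1)d/12$ for $i=0$, and $(N-1)d/6$ for $i=1$. Comparison with \eqref{e:pair0} and \eqref{e:pair1} gives $a=2d$ in part (1) and $a=d$ in part (2), which are the asserted minimal values.
\end{proof}

\end{document}
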